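# Lie algebras arising from two-periodic complexes over gentle algebras and the Goldman bracket

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a gentle $\mathbb C$-algebra of finite global dimension, and let $\mathfrak g$ be the Peng–Xiao Lie algebra of the homotopy category of two-periodic projective complexes over $A$. We determine $\mathfrak g$ modulo an explicit ideal, whose effect is to integrate out the eigenvalues of band complexes and to remove the central part of the Cartan subalgebra. The answer is a Lie algebra of arcs and loops on a double cover of the surface of $A$. Strings bracket by concatenation, bands act on strings by the Kawazumi–Kuno derivations, and the bracket of two bands is the Goldman bracket. In particular, the Goldman Lie algebra of every compact oriented surface is obtained from Euler characteristics of spaces of distinguished triangles. When the ribbon graph of $A$ is bipartite with $n\geqslant3$ vertices, we prove that the subalgebra generated by the indecomposable projective modules and their shifts is the Steinberg Lie algebra $\mathfrak{st}_n(\mathbb CF_r)$ of a free group $F_r$.

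## 1. Introduction

### 1.1. Background

Peng–Xiao [PX] attached a Lie algebra to a two-periodic triangulated category, and obtained all symmetrizable Kac–Moody algebras from root categories of hereditary algebras; see also Hubery [Hu]. Xiao–Xu–Zhang [XXZ] and Fang–Lan–Xiao [FLX] constructed a complex Lie algebra $\mathfrak g$ of this kind for every finite-dimensional algebra of finite global dimension. The paper [FLX] also compares $\mathfrak g$ with Bridgeland's Hall algebra.

It remains to say which Lie algebras these are. The main known cases come from hereditary categories: Kac–Moody algebras, elliptic Lie algebras [LP], and loop algebras [CB]. Beyond them, Fu [Fu] computed examples of global dimension two, and Chen–Yang [CY] treated the module categories of a family of gentle algebras with one cycle.

A gentle algebra has a ribbon graph [Sc], and its derived category is a Fukaya category of the corresponding surface [HKK, OPS]. Following Morton–Samuelson [MS], Cooper–Samuelson [CS] proposed that the Hall algebra of a surface should deform the enveloping algebra of Goldman's Lie algebra of loops [Go]. Haiden [Ha] constructed a homomorphism from a Legendrian skein algebra to the Hall algebra of the $\mathbb Z$-graded Fukaya category over a finite field.

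In this paper we identify the Peng–Xiao bracket for all gentle algebras of finite global dimension, and we find the Goldman bracket in it.

### 1.2. Main result

Let $\Gamma$ be the ribbon graph of $A$ and $\Sigma$ its surface. Let $\tilde\Sigma\to\Sigma$ be the double cover which records the parity of the length of a path in $\Gamma$. Denote by $R$ the groupoid algebra of paths between the marked points of $\tilde\Sigma$, and by $\mathfrak G(\tilde\Sigma)$ the Goldman Lie algebra modulo constant loops. The semidirect product

$$\mathfrak L=R\rtimes\mathfrak G(\tilde\Sigma)$$

has an involution $\vartheta$, which combines the deck transformation with the reversal of curves; see Section 4.

**1.2.1.** An indecomposable two-periodic complex is either a string $X_\gamma$, attached to a path $\gamma$, or a band $X_{c,k,\lambda}$, attached to a primitive loop $c$ and a Jordan block of size $k$ with eigenvalue $\lambda\in\mathbb C^*$. We write

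$$\mathfrak g=\mathfrak s\oplus\mathfrak b\oplus\mathfrak h,$$

where $\mathfrak s$ and $\mathfrak b$ consist of the constructible functions supported on strings and on bands, and $\mathfrak h=\mathbb C\otimes K_0$.

Let $u_X$ be the characteristic function of $X$. With explicit signs $s$, we put

$$\Phi(u_{X_\gamma})=s(\gamma)(1+\vartheta)\gamma,\qquad \Phi(u_{X_{c,k,\lambda}})=\frac{s(c)^k}{k}(1+\vartheta)c^k .$$

We extend $\Phi$ to functions by integration against the Euler characteristic, and to $\mathfrak h$ by formula (4.3). Let $\mathfrak h_0\subset\mathfrak h$ be the radical of the symmetric Euler form, and let

$$\mathfrak z=\Big\{f\in\mathfrak b\ \Big|\ \int_{\lambda\in\mathbb C^*}f(X_{c,k,\lambda})\,d\chi=0\text{ for all }c,k\Big\}.$$

**Theorem 1.1.** *The map $\Phi:\mathfrak g\to\mathfrak L^\vartheta$ is a homomorphism of Lie algebras with kernel $\mathfrak z\oplus\mathfrak h_0$. It is surjective if $\Gamma$ is not bipartite. If $\Gamma$ is bipartite with $n$ vertices, then*

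$$\mathfrak L^\vartheta\cong\mathfrak{gl}_n(\mathbb C\pi_1\Sigma)\rtimes\mathfrak G(\Sigma),$$

*and the image has codimension one.*

**1.2.2.** On bands we obtain a realization of the Goldman bracket.

**Theorem 1.2.** *The space $\mathfrak b\oplus\mathfrak h_0$ is a Lie subalgebra of $\mathfrak g$, and its quotient by $\mathfrak z\oplus\mathfrak h_0$ is isomorphic to $\mathfrak G(\tilde\Sigma)^\vartheta$. For bipartite $\Gamma$ this is $\mathfrak G(\Sigma)$, and every compact connected oriented surface with non-empty boundary occurs.*

The Goldman Lie algebra of a closed surface is a further quotient, obtained by filling in the boundary.

**1.2.3.** Let $\mathfrak c\subset\mathfrak g$ be the subalgebra generated by the $u_X$ with $X$ indecomposable and $(X|X)\neq0$. This is the analogue of the core of an extended affine Lie algebra. In the bipartite case we identify it without taking any quotient.

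**Theorem 1.3.** *Suppose that $\Gamma$ is bipartite with $n\geqslant3$ vertices and first Betti number $r$. Then $\mathfrak c$ is an ideal of $\mathfrak g$, and it is generated by the characteristic functions of the indecomposable projective modules and their shifts. Moreover,*

$$\mathfrak c\cong\mathfrak{st}_n(\mathbb CF_r),$$

*the universal central extension of $\mathfrak{sl}_n(\mathbb CF_r)$. All pairs with $n\geqslant3$ and $r\geqslant0$ occur.*

For $r=0$ and $r=1$ these are the finite and affine algebras of type $A$. For $r\geqslant2$ they are root-graded Lie algebras in the sense of Berman–Moody [BM], with non-commutative coordinates.

We explain the difficulty and the method. In the bounded derived category, the cone of a morphism given by one intersection point is known [OPS]. The Lie bracket, however, involves all linear combinations of such morphisms. For two strings, and for a band and a projective, we remove these combinations by torus localization along a tower of infinite cyclic covers. This technique is familiar from Haupt [Hau] and Weist [We]. For two bands the tower can stop before the intersection points are separated. There we use the Jacobi identity, which shows that the bracket of two bands is determined modulo $\mathfrak z\oplus\mathfrak h_0$ by their actions on strings.

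Theorem 1.1 gives every structure constant in which a string occurs; see Remark 6.1. For three bands it gives the structure constant only after integration over one eigenvalue. We do not determine the finer dependence on eigenvalues, which is carried by $\mathfrak z$.

### 1.3. Assumption

We work over $\mathbb C$. In Theorems 1.1–1.3, $A$ is a connected gentle algebra of finite global dimension. We write $\mathcal P$ for its category of finitely generated projective modules, $\mathcal K_2(\mathcal P)$ for the homotopy category of two-periodic complexes, and $X^*$ for the shift of $X$. A complex is called radical if its differential lies in the radical of $\mathcal P$. Euler characteristics of sets of isomorphism classes are the naive ones of [FLX, Section 5]. Paths are composed from left to right.

## 2. Two-periodic projective complexes over gentle algebras

### 2.1. Ribbon graphs

By a *graph* we mean a finite graph with a total order on the half-edges at each vertex. For half-edges $h,h'$ at the same vertex, put $t(h,h')=1,0,-1$ according as $h<h'$, $h=h'$, $h>h'$.

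Let $\mathcal P_\Gamma$ be the additive category with one indecomposable object $P_e$ for each edge $e$. A basis of morphisms consists of the identities and the maps

$$p_{h'h}:P_{e(h)}\to P_{e(h')}\qquad(h<h'),$$

where $e(h)$ is the edge containing $h$. The products are $p_{h''h'}p_{h'h}=p_{h''h}$, and all other products of two such maps vanish.

The categories $\mathcal P_\Gamma$ are precisely the categories of projective modules over gentle algebras [Sc], [OPS, Section 1]. In this section $\Gamma$ is arbitrary, with no condition on the global dimension.

The double cover $\tilde\Gamma$ has vertices $(v,i)$ and half-edges $(h,i)$, with $i\in\mathbb Z_2$. An edge $\{h,h'\}$ lifts to the two edges $\{(h,i),(h',i+1)\}$. Let $\sigma$ be the deck transformation. For a path or loop $\gamma$ put

$$\gamma^\dagger=\sigma(\gamma)^{-1}.$$

Let $a$ be an oriented edge of $\tilde\Gamma$ over $e$, starting at $(v,i)$. We write $a^-$ and $a^+$ for its initial and terminal half-edges, put $|a|=i$, and let $P_a$ be $P_e$ placed in degree $i$. Thus $P_{a^\dagger}=P_a$ and $P_{a^{-1}}=P_a^*$.

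If $b$ starts where $a$ ends, put $t(a,b)=t(a^+,b^-)$. When $b\ne a^{-1}$, the *link* between $a$ and $b$ is the basis morphism determined by $a^+$ and $b^-$. It is an odd map. It goes from $P_a$ to $P_b$ if $t(a,b)=1$, and from $P_b$ to $P_a$ if $t(a,b)=-1$.

### 2.2. Strings and bands

Let $\gamma=a_1\cdots a_m$, with $m\geqslant1$, be a reduced path in $\tilde\Gamma$. The *string* $X_\gamma$ is $\bigoplus_jP_{a_j}$, with the sum of the links as differential. Two consecutive links use different half-edges of their common edge, so the differential squares to zero.

Let $c=a_1\cdots a_m$ be a cyclically reduced closed path in $\tilde\Gamma$ which is not a proper power. Let $\varphi$ be a Jordan block on $V=\mathbb C^k$ with eigenvalue $\lambda\ne0$. The *band* $X_{c,k,\lambda}$ is $\bigoplus_jP_{a_j}\otimes V$. Its links are tensored with the identity, except that the link between $a_m$ and $a_1$ is tensored with $\varphi^{t(a_m,a_1)}$.

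The following is the two-periodic form of a well-known classification. See [BD, HKK] for the bounded case and [Wi] for the one-periodic case. We recall the reduction.

**Proposition 2.1.** *The indecomposable objects of $\mathcal K_2(\mathcal P_\Gamma)$ are the strings and the bands. A string determines $\gamma$ up to $\gamma\mapsto\gamma^\dagger$. The members of a family $\{X_{c,k,\lambda}\}_{\lambda\in\mathbb C^*}$ are pairwise non-isomorphic. Two families coincide if they differ by a rotation of $c$ or by $c\mapsto c^\dagger$, and otherwise they are disjoint.*

*Proof.* It suffices to classify radical complexes up to isomorphism. Such a complex consists of $\mathbb Z_2$-graded spaces $V_e$ and, at each vertex, a strictly triangular odd differential on $\bigoplus_hV_{e(h)}$. An isomorphism is a triangular base change at each vertex, with equal diagonal blocks at the two half-edges of each edge.

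At one vertex, the complex is a direct sum of one-term complexes $(h)$ and two-term complexes $(h\to g)$. Fix $h$ and a degree. The summands containing $h$ in this degree are totally ordered: first the $(h\to g)$ by increasing $g$, then $(h)$, then the $(g\to h)$ by increasing $g$. A chain map which is non-zero on the $h$-component exists exactly from an earlier summand to a later or equal one.

Hence $V_e$ acquires two flags in each degree, one from each half-edge. Each kind of two-term summand identifies a pair of subquotients of these flags. Passing to these data is full and dense, and it reflects isomorphisms.

This is the matrix problem of Nazarova–Roiter [NR]; see [HKK, Section 4] for its formulation by pairs of filtrations. Its indecomposables correspond to finite words up to reversal, and to primitive cyclic words with an invertible Jordan block up to rotation and reversal. Here a word is a reduced walk in $\Gamma$ with alternating degrees, that is, a reduced path in $\tilde\Gamma$, and reversal is $\dagger$. No word is fixed by reversal. Indeed, a non-trivial reduced path in $\Gamma$ is not its own inverse, and a non-trivial element of a free group is not conjugate to its inverse. ∎

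By a *type* we mean the isomorphism class of one string, or one family of bands. Types are constructible, and only finitely many have a given underlying projective module.

For a vertex $v$ of $\Gamma$, let $\omega_v$ be the functor which sends $P_e$ to the span of the half-edges of $e$ at $v$, and $p_{h'h}$ to the map $h\mapsto h'$. It induces an exact functor on homotopy categories. The complex $\omega_vX$ is acyclic if $X$ is a band. If $X=X_\gamma$, its homology is spanned by those of $a_1^-,a_m^+$ which lie over $v$. This proves the next lemma.

**Lemma 2.2.** *Suppose that one of three indecomposable objects in a distinguished triangle is a band. Then the other two are both bands, or they are both strings with the same end vertices in $\Gamma$.*

Let $\chi_v(X)$ be the Euler characteristic of $\omega_vX$. Counting basis morphisms between the $P_e$, we find that the symmetric Euler form is

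$$(X|Y)=\sum_v\chi_v(X)\chi_v(Y).\tag{2.1}$$

### 2.3. Subdivision

Let $\Gamma'$ be obtained by replacing every edge $e$ by a path $e_1e_2e_3$. At both new vertices, let the half-edge of the *middle edge* $e_2$ be the larger one. Then $\Gamma'$ has no loop edges. Its quiver has no oriented cycles, so its algebra has finite global dimension.

**Lemma 2.3.** *There is a fully faithful exact functor $\mathcal K_2(\mathcal P_\Gamma)\to\mathcal K_2(\mathcal P_{\Gamma'})$. It sends the string of $\gamma$ to the string of the subdivided path, and the family of $(c,k)$ onto the family of the subdivided loop with the same $k$.*

*Proof.* Send $P_e$ to the complex $P_{e_1}\to P_{e_2}\leftarrow P_{e_3}$, with $P_{e_2}$ in degree one. Send $p_{h'h}$ to the map with the same name between the outer terms. Then take total complexes. The effect on strings and bands is immediate.

Let two radical complexes have multiplicity spaces $V_e$ and $W_e$. The functor is injective on their Hom-complexes, with cokernel

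$$\bigoplus_e\operatorname{Hom}(V_e,W_e)\otimes\big(\mathbb C^3/\mathbb C\xrightarrow{\ \sim\ }\mathbb C^2\big).$$

Here $\mathbb C^3$ is spanned by the three identities and $\mathbb C^2$ by the two new links. The cokernel is acyclic, so the functor is fully faithful. ∎

## 3. Lie algebra arising from $\mathcal K_2(\mathcal P)$

### 3.1. Lie algebra $\mathfrak g$

Suppose that the algebra of $\Gamma$ has finite global dimension. Then $K_0=K_0(\mathcal K_2(\mathcal P))$ is free on the classes of the $P_e$ [Fu]. We write $h_X\in\mathfrak h=\mathbb C\otimes K_0$ for the class of $X$. Let $\mathfrak n=\mathfrak s\oplus\mathfrak b$ be the space of support-bounded constructible functions on isomorphism classes of indecomposable objects.

Let $W(X,Y;Z)$ be the set of distinguished triangles $Y\to Z\to X\to Y^*$, and put

$$F^Z_{XY}=\chi\big(W(X,Y;Z)/\operatorname{Aut}X\times\operatorname{Aut}Y\big).$$

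The bracket on $\mathfrak g=\mathfrak n\oplus\mathfrak h$ is given by

$$[u_X,u_Y]=\big(Z\mapsto F^Z_{XY}-F^Z_{YX}\big)-\delta_{Y,X^*}h_X,\qquad[h_X,u_Y]=(X|Y)u_Y,\qquad[\mathfrak h,\mathfrak h]=0.$$

For general $f,g\in\mathfrak n$, one integrates these formulas against $f(X)$ and $g(Y)$ with respect to the Euler characteristic. We use the following result.

**Theorem 3.1** ([FLX, Theorem 1.2]). *With this bracket, $\mathfrak g$ is a Lie algebra.*

### 3.2. Structure constants

Put $E(X,Y)=\operatorname{Hom}(X,Y^*)$. For $\xi\in E(X,Y)$, let $Z_\xi$ be the middle term of the corresponding triangle. For a constructible set $\mathcal O$ of indecomposable objects, put

$$e(X,Y;\mathcal O)=\chi\{[\xi]\in\mathbb PE(X,Y)\mid Z_\xi\in\mathcal O\}.$$

**Lemma 3.2.** *For indecomposable $X,Y,Z$ we have $F^Z_{XY}=e(X,Y;\{Z\})$. This number is invariant under rotation of triangles.*

*Proof.* Both sets map onto

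$$W(X,Y;Z)/\operatorname{Aut}X\times\operatorname{Aut}Y\times\operatorname{Aut}Z.$$

The fibres are orbits of $\operatorname{Aut}Z$ in the first case, and of $\operatorname{Aut}X\times\operatorname{Aut}Y$ in the second. In both cases the scalars act trivially. The endomorphism rings are local, so the fibres are orbits of unipotent groups and have Euler characteristic one. Both numbers therefore equal the Euler characteristic of the displayed set, which is invariant under rotation. ∎

## 4. Lie algebra arising from the surface

### 4.1. Arcs and loops

Replace each vertex of $\tilde\Gamma$ by an oriented disc. Along its boundary place a marked point, followed by intervals for the half-edges in increasing order. Glue the two intervals of each edge, reversing their directions. This gives the oriented surface $\tilde\Sigma$. The same construction for $\Gamma$ gives $\Sigma$.

The algebra $R$ has as a basis the reduced paths in $\tilde\Gamma$, including the trivial paths $1_x$. The space $\mathfrak G=\mathfrak G(\tilde\Sigma)$ has as a basis the non-trivial free homotopy classes of oriented loops. For curves in general position, set

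$$[c,c']=\sum_{p\in c\cap c'}\varepsilon_p\,c_pc'_p,\qquad c\cdot\gamma=\sum_{p\in c\cap\gamma}\varepsilon_p\,\gamma_{\leqslant p}\,c_p\,\gamma_{\geqslant p}.$$

Here $\varepsilon_p$ is the local intersection number, $c_p$ is $c$ based at $p$, and constant loops are set to zero in $\mathfrak G$.

The first formula is a Lie bracket [Go]. The second is an action of $\mathfrak G$ on $R$ by derivations [KK, Section 4]. We regard $R$ as a Lie algebra under the commutator and put $\mathfrak L=R\rtimes\mathfrak G$.

We choose the orientation so that $\varepsilon_p=1$ when an arc leaving a marked point meets a strand of $c$ which runs from a smaller half-edge to a larger one.

**Lemma 4.1.** *Let $c=a_1\cdots a_m$ be cyclically reduced. Let $c_j=a_j\cdots a_{j-1}$ be its rotation based at the initial vertex $x_j$ of $a_j$, and put*

$$w_j(h)=\tfrac12\big(t(a_{j-1}^+,h)+t(h,a_j^-)\big).$$

*For an oriented edge $a$ from $x$ to $y$,*

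$$c\cdot a=\sum_{x_j=x}w_j(a^-)\,c_ja-\sum_{x_j=y}w_j(a^+)\,a\,c_j.\tag{4.1}$$

*Proof.* Let $a$ run along one side of its ribbon, so that all intersections with $c$ lie in the two discs. It then passes just after $a^-$ and just before $a^+$. For these displaced positions, $w_j$ is the intersection number with the $j$-th chord of $c$.

Removing the displacement changes $w_j$ only where $c$ traverses $a$ or $a^{-1}$. Such a traversal gives two equal paths, one in each sum, and their coefficients $w_j$ change by the same amount. ∎

Let $\ell(\gamma)$ be the length of $\gamma$, and define

$$\vartheta(\gamma)=-(-1)^{\ell(\gamma)}\gamma^\dagger,\qquad\vartheta(c)=c^\dagger.$$

The map $\sigma$ preserves the orientation, and reversing two curves preserves their intersection numbers. Moreover, loops in $\tilde\Gamma$ have even length. Hence $\vartheta$ is an involution of the Lie algebra $\mathfrak L$.

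Suppose that $\Gamma$ is connected and bipartite with $n$ vertices. Then $\tilde\Gamma$ consists of two copies of $\Gamma$, which $\vartheta$ exchanges. Projecting to one copy and choosing a spanning tree, we obtain

$$\mathfrak L^\vartheta\cong\mathfrak{gl}_n(\mathbb C\pi_1\Sigma)\rtimes\mathfrak G(\Sigma).\tag{4.2}$$

### 4.2. The map $\Phi$

For a reduced path $\gamma=a_1\cdots a_m$ and a cyclically reduced loop $c=a_1\cdots a_m$, put

$$s(\gamma)=\prod_{j=1}^m(-1)^{|a_j|}\prod_{j=1}^{m-1}t(a_j,a_{j+1}),\qquad s(c)=\prod_{j\in\mathbb Z/m}(-1)^{|a_j|}\,t(a_j,a_{j+1}).$$

Then $s(\gamma^\dagger)=(-1)^{m-1}s(\gamma)$ and $s(c^\dagger)=s(c)$. So the formulas in 1.2.1 define an element $\Phi(X)=\Phi(u_X)\in\mathfrak L^\vartheta$ which depends only on the type of $X$. We set $\Phi(f)=\int f(X)\Phi(X)\,d\chi$ and

$$\Phi(h_X)=\sum_v\chi_v(X)\big(1_{(v,0)}-1_{(v,1)}\big).\tag{4.3}$$

If $\gamma$ runs from $x$ to $y$, then $\Phi(h_{X_\gamma})=(1+\vartheta)(1_x-1_y)$. If $X$ is a band, then $\Phi(h_X)=0$. Together with (2.1), this gives

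$$[\Phi(h_X),\Phi(Y)]=(X|Y)\Phi(Y).\tag{4.4}$$

For any graph and any indecomposable $X,Y$, define

$$\{X,Y\}=\sum_{\mathcal O}\big(e(X,Y;\mathcal O)-e(Y,X;\mathcal O)\big)\Phi(\mathcal O)-\delta_{Y,X^*}\Phi(h_X),$$

where $\mathcal O$ runs over the types. In finite global dimension, $\{X,Y\}=\Phi[u_X,u_Y]$ by Lemma 3.2. By (4.4) and Fubini's theorem for the Euler characteristic, $\Phi$ is a homomorphism as soon as

$$\{X,Y\}=[\Phi(X),\Phi(Y)]\tag{$\star$}$$

for all indecomposable $X$ and $Y$.

Both sides of $(\star)$ can be computed in any subgraph containing the edges which occur in $X$ and $Y$. We call the smallest such subgraph the *support* of the pair.

## 5. Reduction by coverings

In this section graphs have no loop edges. We prove the following statement.

**Proposition 5.1.** *The identity $(\star)$ holds if $X$ and $Y$ are strings. It also holds if $X=P_a$ and $Y$ is a band.*

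### 5.1. Infinite cyclic covers

Choose an integer $n_h$ for each half-edge, and grade $\mathcal P_\Gamma$ by $\deg p_{h'h}=n_{h'}-n_h$. The graded objects form the category attached to a $\mathbb Z$-cover $\pi:\hat\Gamma\to\Gamma$. In this cover, the half-edge over $h$ of the edge $(e,n)$ is attached to the vertex $(v,n-n_h)$, where $v$ is the vertex of $h$. Every class in $H^1(\Gamma,\mathbb Z)$ is obtained in this way. We use only finite subgraphs of $\hat\Gamma$.

Every string lifts to $\hat\Gamma$. A band lifts if the cohomology class vanishes on its loop.

**Lemma 5.2.** *Let $X,Y$ be as in Proposition 5.1, with lifts $\hat X,\hat Y$. Let $\hat Y_n$, for $n\in\mathbb Z$, be the translates of $\hat Y$. Then*

$$\{X,Y\}=\sum_n\pi_*\{\hat X,\hat Y_n\},\qquad[\Phi(X),\Phi(Y)]=\sum_n\pi_*[\Phi(\hat X),\Phi(\hat Y_n)].$$

*Proof.* The grading defines an action of $\mathbb C^*$ on $\mathcal P_\Gamma$. This action rescales links, so it preserves every type. The lifts make $X$ and $Y$ equivariant, and the weight decomposition of their extension space is

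$$E(X,Y)=\bigoplus_nE(\hat X,\hat Y_n).$$

Thus the set defining $e(X,Y;\mathcal O)$ is $\mathbb C^*$-stable. Its Euler characteristic equals that of its fixed locus, which is its intersection with $\bigsqcup_n\mathbb PE(\hat X,\hat Y_n)$.

At a fixed point, $Z_\xi$ is the push-down of the middle term on $\hat\Gamma$. The push-down of a string is the string of the image path. The image of a primitive loop is primitive, because $\mathbb Z$ is torsion-free. So the push-down of a band is the band of the image loop, with the same Jordan block.

Hence push-down preserves and reflects indecomposability, and it commutes with $\Phi$. Moreover, $Y\cong X^*$ holds if and only if $\hat Y_n\cong\hat X^*$ for some $n$, which is then unique. This proves the first formula.

For the second formula, two composable paths have exactly one pair of composable lifts up to translation. Likewise, each visit of a loop to an endpoint of an edge lifts uniquely up to translation, and we apply (4.1). ∎

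### 5.2. Trees

**Lemma 5.3.** *The identity $(\star)$ holds if $\Gamma$ is a forest.*

*Proof.* Both sides vanish for objects on different components, so let $\Gamma$ be a tree with vertices $1,\dots,n$. Its quiver is a tree, so Theorem 3.1 applies. Identify $\Gamma$ with one component of $\tilde\Gamma$, and $\mathfrak L^\vartheta$ with $\mathfrak{gl}_n$.

There is one indecomposable $X_{xy}$ for each ordered pair $x\neq y$, given by the path from $x$ to $y$. By (2.1) and (4.3), $K_0$ is the root lattice of type $A_{n-1}$, and the class of $X_{xy}$ is $\epsilon_x-\epsilon_y$.

The elements $u_{X_{i,i+1}}$, $-u_{X_{i+1,i}}$ and $h_{X_{i,i+1}}$ satisfy the Chevalley–Serre relations. Indeed, $\mathfrak n$ vanishes in all degrees which are not roots. Since $\dim\mathfrak g=n^2-1$, there is an isomorphism $\Psi:\mathfrak g\to\mathfrak{sl}_n$ which agrees with $\Phi$ on $\mathfrak h$.

After composing $\Psi$ with a diagonal automorphism, we may assume that $\Psi(u_{P_a})=s(a)a$ for one orientation $a$ of each edge. The relation $[u_{P_a},u_{P_a^*}]=-h_{P_a}$ then gives the same formula for the other orientation.

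Now let $\gamma=\gamma'a$ be reduced, and let $b$ be the last edge of $\gamma'$. The link between $b$ and $a$ is the only basis morphism between $P_a$ and a summand of $X_{\gamma'}$. Therefore

$$[u_{X_{\gamma'}},u_{P_a}]=t(b,a)\,u_{X_\gamma}.$$

On the other hand, $[s(\gamma')\gamma',s(a)a]=t(b,a)s(\gamma)\gamma$. Induction on the length gives $\Psi=\Phi$. ∎

### 5.3. One cycle

**Lemma 5.4.** *The identity $(\star)$ holds for $P_a$ and $B=X_{c,k,\lambda}$ if their support has first Betti number one.*

*Proof.* The support consists of a cycle $C$ and the edge $e$ below $a$. The loop $c$ runs around $C$ once if $C$ has even length, and twice otherwise. If $e$ is disjoint from $C$, both sides of $(\star)$ vanish. Otherwise $e$ lies on $C$ or meets it in one vertex. After replacing $a$ by $a^\dagger$ if necessary, the endpoint $y$ of $a$ lies over a vertex $v$ of $C$.

The passages of $c$ over $v$ correspond to those $d\in\{c,c^\dagger\}$ which pass through $y$. The Hom-complexes between $P_a$ and $B$, in both directions, are direct sums over these $d$.

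Fix such a $d$. Let $d_y$ be $d$ based at $y$, with first edge $b$ and last edge $b'$, and put $\tau=t(b',b)$. There are three cases.

**Case (i): $e$ is not on $C$.** The Hom-complexes are acyclic unless $a^+$ lies between $b'^+$ and $b^-$. If it does, their odd homology is given by the link between $a$ and $b$, tensored with $V$ or its dual. Put $\epsilon=t(a,b)$.

**Case (ii): $b'=a$.** If one link of $B$ enters the summand $P_{b'}\otimes V$ and one leaves it, the Hom-complexes are acyclic. If both links leave it, the complex of maps from $P_a$ is an injection $V\to V\oplus V$, and the complex of maps to $P_a$ is even. The odd homology is then represented by the link from $a$ to $b$, tensored with $V$. The case of two entering links is dual. Put $\epsilon=t(a,b)$.

**Case (iii): $b=a^{-1}$.** The complexes are those of Case (ii), with the parities exchanged. There is odd homology exactly when both links enter $P_b\otimes V$ or both leave it. It is given by the identity of $P_e$, tensored with $V$ or its dual. Put $\epsilon=\tau$.

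Call $d$ *active* if its odd homology is non-zero. An active $d$ contributes a $k$-dimensional space to $E(P_a,B)$ if $\epsilon=1$, and to $E(B,P_a)$ if $\epsilon=-1$. If both $c$ and $c^\dagger$ are active, they traverse the same cycle in opposite directions, and their signs $\epsilon$ are opposite. So each of the two extension spaces comes from at most one $d$.

We compute the middle terms when $\epsilon=1$. The case $\epsilon=-1$ follows from the duality which reverses all orders of half-edges.

In all three cases, the link between $b'$ and $b$ goes from $P_{b'}\otimes V$ to $P_b\otimes V$. We place the monodromy $\varphi$ on this link. It is a single invertible Jordan block. An extension is a vector $\xi\in V$.

For any linear form $\psi$ on $V$, replacing $\varphi$ by $\varphi+\xi\psi$ does not change $Z_\xi$. In Case (i), this follows from the base change by $p\otimes\psi:P_{b'}\otimes V\to P_a$. In Case (ii), we use $1\otimes\psi$. In Case (iii), cancelling the identity replaces $P_b\otimes V$ by $P_b\otimes(V/\mathbb C\xi)$, so only $\varphi$ modulo $\mathbb C\xi$ matters.

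Let $V_0=\mathbb C[\varphi]\xi$, and choose $\psi$ so that $\varphi+\xi\psi$ is nilpotent on $V_0$. The vector $\xi$ is still cyclic for $V_0$, and the operator is still invertible on $V/V_0$.

If $V_0\ne V$, the Fitting decomposition splits a non-zero band summand off $Z_\xi$, so $Z_\xi$ is decomposable. If $V_0=V$, then $Z_\xi$ is the string of the reduced form $\delta$ of $a\,d_y^k$. The cyclic vectors form the complement of a hyperplane in $\mathbb PV$, which has Euler characteristic one. Hence

$$\{P_a,B\}=\sum_{d\text{ active}}\epsilon\,s(\delta)\,(1+\vartheta)\delta.$$

As a path, $d_y^k$ has sign $s(d_y^k)=\tau s(c)^k$. In Cases (i) and (ii), the path $a\,d_y^k$ is reduced, so $\epsilon s(\delta)=\tau s(a)s(c)^k$.

In Case (iii) we have $d_y^k=b\delta$ and $s(b)=-s(a)$. Since $d$ is active, the junction of $b$ with $\delta$ has sign $-\tau$. So $s(\delta)=s(a)s(c)^k$, and again $\epsilon s(\delta)=\tau s(a)s(c)^k$.

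Finally, (4.1) shows in each case that $[a,d^k]=-d^k\cdot a$ equals $k\tau\delta$ if $d$ is active, and zero otherwise. Therefore

$$\{P_a,B\}=\frac{s(a)s(c)^k}{k}(1+\vartheta)\big[a,\,c^k+(c^\dagger)^k\big]=[\Phi(P_a),\Phi(B)].\qquad∎$$

### 5.4. Proof of Proposition 5.1

Fix the lengths of the two words. The total number of vertices and edges in the support is then bounded, and we use descending induction on this number. We may assume that $\Gamma$ is the support.

Suppose that $X$ and $Y$ both lift to the cover given by some non-zero class in $H^1(\Gamma,\mathbb Z)$. The support of each pair $(\hat X,\hat Y_n)$ maps onto $\Gamma$. This map is not an isomorphism, since its inverse would be a section of the cover. So these supports are strictly larger, and Lemma 5.2 gives the induction step.

Suppose that there is no such class. For two strings, $\Gamma$ is then a forest, and Lemma 5.3 applies. For $P_a$ and a band, the first Betti number is one, and Lemma 5.4 applies. ∎

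## 6. The homomorphism of two Lie algebras

*Proof of Theorem 1.1.* We prove $(\star)$ in three steps.

**Step 1. We enlarge the graph.** The subdivision of Lemma 2.3 preserves the numbers $e(X,Y;\mathcal O)$. It leaves the surface unchanged and adds marked points. It also preserves the signs $s$, because an edge $a$ becomes a path $a_1a_2a_3$ with

$$(-1)^{|a_1|+|a_2|+|a_3|}\,t(a_1,a_2)\,t(a_2,a_3)=(-1)^{|a|}.$$

So we may assume that $\Gamma$ is subdivided.

We further attach one edge, joining a vertex of $\Gamma$ to a new vertex $o$. The resulting graph has no loop edges, and its quiver has no oriented cycles. Thus Proposition 5.1 and Theorem 3.1 both apply to it. We compute in its Lie algebra and prove $(\star)$ for objects supported on $\Gamma$. The case of two strings is already settled.

**Step 2. A band and a string.** Fix a band $B$. By Lemma 2.2, $[u_B,\mathfrak s]\subset\mathfrak s$. For $f\in\mathfrak s$, put

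$$\Delta(f)=\Phi[u_B,f]-[\Phi(u_B),\Phi(f)]\in R.$$

Proposition 5.1 gives $\Delta(u_{P_a})=0$ for every $a$.

Suppose that $\Delta(f)=\Delta(g)=0$, and write $[f,g]=w+w'$ with $w\in\mathfrak s$ and $w'\in\mathfrak b\oplus\mathfrak h$. The Jacobi identities in $\mathfrak g$ and $\mathfrak L$, together with $(\star)$ for strings, give

$$\Phi[u_B,[f,g]]=[\Phi(u_B),\Phi[f,g]].$$

The contributions of $w'$ to both sides lie in $\mathfrak G$. Comparing the components in $R$, we find that $\Delta(w)=0$. Note that $w$ can be read off from the non-trivial paths in $[\Phi(f),\Phi(g)]$.

Let $\rho=\rho'a$ be a reduced path of length at least two which starts over $o$ and ends over $\Gamma$. For $f=u_{X_{\rho'}}$ and $g=u_{P_a}$, we get $w=\pm u_{X_\rho}$. Here we use that $a$ does not lie over a loop edge, so $\rho'$ and $a^\dagger$ are not composable. By induction, $\Delta$ vanishes on every string with exactly one end over $o$.

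Now let $\gamma$ be a path over $\Gamma$. Choose a path $\rho$ from a vertex over $o$ to the initial vertex of $\gamma$. For $f=u_{X_{\rho^{-1}}}$ and $g=u_{X_{\rho\gamma}}$, the element $w$ is $\pm u_{X_\gamma}$, plus a multiple of $u_{X_{\rho\gamma\rho^{-1}}}$ when $\gamma$ is closed.

By Lemma 2.2, $\Delta$ preserves end vertices. The first of these strings ends over $\Gamma$, and the second ends over $o$. Hence $\Delta(u_{X_\gamma})=0$.

**Step 3. Two bands.** For bands $B$ and $B'$, Lemma 2.2 shows that

$$D=\Phi[u_B,u_{B'}]-[\Phi(B),\Phi(B')]$$

lies in $\mathfrak G$. Apply $\Phi$ to the Jacobi identity for $u_B$, $u_{B'}$ and $u_{P_a}$, where $a$ lies over $\Gamma$. By Step 2 we obtain $D\cdot(a+a^\dagger)=0$. The paths $a$ and $a^\dagger$ have different initial vertices, so $D\cdot a=0$.

Suppose that $c^k$, with $c$ primitive, occurs in $D$. Choose an edge $a=a_j$ of $c$ which lies over a middle edge. By (4.1), the coefficient of $c_j^ka$ in $c^k\cdot a$ is

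$$\tfrac k2\big(t(a_{j-1},a_j)-t(a_j,a_{j+1})\big)=k.$$

No other loop produces this path. Indeed, if $\eta$ occurs in $c'\cdot a$, then $\eta a^{-1}$ represents $c'$. So $D\cdot a\neq0$, a contradiction. Hence $D=0$.

This proves that $\Phi$ is a homomorphism. We return to the original graph $\Gamma$. The space $\mathfrak L^\vartheta$ has a basis consisting of the elements $(1+\vartheta)\gamma$, $(1+\vartheta)c^k$ and $1_{(v,0)}-1_{(v,1)}$. By Proposition 2.1, the first two kinds correspond bijectively to the types. By (2.1) and (4.3), the kernel of $\Phi$ on $\mathfrak h$ is $\mathfrak h_0$. Thus $\ker\Phi=\mathfrak z\oplus\mathfrak h_0$.

The cokernel of $\Phi$ is that of the unsigned incidence matrix of $\Gamma$. For a connected graph with $n$ vertices, this matrix has rank $n-1$ if the graph is bipartite, and rank $n$ otherwise. Together with (4.2), this finishes the proof. ∎

**Remark 6.1.** The map $\Phi$ is injective on $\mathfrak s$. So Theorem 1.1 gives the value of $[u_X,u_Y]$ at every string. By the rotation invariance in Lemma 3.2, it gives $F^Z_{XY}-F^Z_{YX}$ whenever at least one of $X,Y,Z$ is a string. In particular, these numbers do not depend on any eigenvalue.

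*Proof of Theorem 1.2.* The space $\mathfrak b\oplus\mathfrak h_0$ is a subalgebra by Lemma 2.2 and (2.1). Its image under $\Phi$ is $\mathfrak G(\tilde\Sigma)^\vartheta$, and Theorem 1.1 gives the kernel.

Given a surface with boundary, choose a ribbon graph for it with at least one edge. Bisect every edge, choose total orders compatible with the cyclic orders, and subdivide as in Subsection 2.3. The resulting graph is bipartite, has the given surface, and defines an algebra of finite global dimension. ∎

For Theorem 1.3 we use two known results. Let $\Lambda$ be a unital $\mathbb C$-algebra. Let $\mathfrak{sl}_n(\Lambda)\subset\mathfrak{gl}_n(\Lambda)$ be the subalgebra generated by the off-diagonal elementary matrices.

(a) For $n\geqslant3$, the Steinberg Lie algebra $\mathfrak{st}_n(\Lambda)$ is the universal central extension of $\mathfrak{sl}_n(\Lambda)$, and its kernel is the cyclic homology group $HC_1(\Lambda)$ [KL, GS].

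(b) For a group $G$, one has $HC_1(\mathbb CG)=\bigoplus_{[g]}H_1(C_G(g)/\langle g\rangle,\mathbb C)$, where the sum runs over conjugacy classes [Bu].

In a free group, $C_G(g)/\langle g\rangle$ is finite for $g\ne1$. Hence $\dim HC_1(\mathbb CF_r)=r$.

*Proof of Theorem 1.3.* The indecomposables with $(X|X)\ne0$ are the strings with distinct end vertices in $\Gamma$. Their characteristic functions span the non-zero weight spaces of $\mathfrak h$. The zero weight space preserves this span, so $\mathfrak c$ is an ideal.

Under (4.2), these strings map to the off-diagonal elementary matrices with entries in $F_r$, up to sign. Thus $\Phi(\mathfrak c)=\mathfrak{sl}_n(\mathbb CF_r)$.

If $f\in\ker\Phi$ and $X$ is a string, then $[f,u_X]$ lies in $\mathfrak s\cap\ker\Phi=0$. Hence $\mathfrak c\to\mathfrak{sl}_n(\mathbb CF_r)$ is a central extension.

The relations $[u_{P_e},u_{P_e^*}]=-h_{P_e}$ and $[h_X,u_X]=2u_X$ show that $\mathfrak c$ contains $\mathfrak h$ and is perfect. Therefore $\mathfrak{st}_n(\mathbb CF_r)$ maps onto $\mathfrak c$, and $HC_1(\mathbb CF_r)$ maps onto $\mathfrak c\cap\ker\Phi$.

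The latter space contains $\mathfrak h_0$. Since $\Gamma$ has $n-1+r$ edges, $\dim\mathfrak h_0=r$. Comparing dimensions, we see that $\mathfrak{st}_n(\mathbb CF_r)\to\mathfrak c$ is an isomorphism.

The edges of a spanning tree, taken with both orientations, generate $\mathfrak{sl}_n(\mathbb C)$. The other edges give elementary matrices whose entries are the free generators and their inverses. Since $n\geqslant3$, these elements together generate $\mathfrak{sl}_n(\mathbb CF_r)$. As $\mathfrak c$ is a perfect central extension, the $u_{P_e}$ and $u_{P_e^*}$ generate $\mathfrak c$.

Finally, take any connected bipartite graph with $n$ vertices and $n-1+r$ edges. Order the half-edges at each vertex by one total order on the edges. The quiver then has no oriented cycles, so every pair $(n,r)$ occurs. ∎

## 7. Examples

### 7.1. The annulus

Let $\Gamma$ have two vertices joined by two edges, ordered $e_1<e_2$ at both vertices. Then $A$ is the Kronecker algebra. Choose composable lifts $a,b$ of $e_1,e_2$ with $|a|=0$.

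The projective line $\mathbb PE(P_a,P_b)$ parametrizes the two strings $X_{ab}$, $X_{ba}$ and a family $\mathbb C^*$ of bands. The bracket $[u_{P_a},u_{P_b}]$ is the constant function on this line. Since $\chi(\mathbb C^*)=0$, its image under $\Phi$ is $-ab+ba=[a,-b]$, as Theorem 1.1 requires.

### 7.2. The torus

Let $\Gamma$ have two vertices joined by three edges, in the same order at both vertices. The quiver is $1\rightrightarrows2\rightrightarrows3$, with arrows $\alpha_1,\beta_1$ followed by $\alpha_2,\beta_2$, and with relations $\alpha_1\beta_2=\beta_1\alpha_2=0$. The surface $\Sigma$ is a torus with one boundary component.

The quotient $\mathfrak g/(\mathfrak z\oplus\mathfrak h_0)$ has codimension one in $\mathfrak{gl}_2(\mathbb CF_2)\rtimes\mathfrak G(\Sigma)$. Filling in the boundary maps the band subalgebra onto the Lie algebra with basis $z_{(i,j)}$, for $(i,j)\in\mathbb Z^2\setminus\{0\}$, and bracket

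$$[z_{(i,j)},z_{(k,l)}]=(il-jk)\,z_{(i+k,\,j+l)}.$$

### 7.3. An odd cycle

Let $\Gamma$ have $n$ vertices and exactly one cycle, of odd length. Then $\tilde\Sigma$ is an annulus, $R\cong\operatorname{Mat}_{2n}(\mathbb C[z^{\pm1}])$, and $\vartheta$ covers the substitution $z\mapsto z^{-1}$.

By Theorem 1.1, $\mathfrak g/(\mathfrak z\oplus\mathfrak h_0)$ is the semidirect product of $\mathfrak{gl}_{2n}(\mathbb C[z^{\pm1}])^\vartheta$ with the abelian Lie algebra spanned by the classes $c^k+c^{-k}$, where $c$ is the core of the annulus. So an odd cycle gives a fixed-point algebra of Onsager type, whereas an even cycle gives a loop algebra.
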